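# Classifying Doubly Self-Dual Interacting Chiral *p*-Form Actions in *D* = 2(*p*+1) Spacetime Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doubly self-dual actions are constructed for self-interacting chiral $p$-forms in every dimension $D=2(p+1)$. We consider all regular Lagrangians built from two $p$-form field strengths and a scalar that are invariant under affine changes of the scalar. They are labelled by a function $\mathcal L$ of one $(p+1)$-form. Self-duality in the chiral field, self-duality in the auxiliary field, and invariance of $\mathcal L$ under Legendre transformation are shown to be equivalent, and all solutions with a Maxwell limit are found. The two dualizations are conjugate elements of a continuous duality group $PGL(2,\mathbb R)$. For $\mathcal L$ convex in the electric field, double self-duality forces the theory to be chiral and the auxiliary fields to be pure gauge. Every nonlinear self-duality equation of gradient type is obtained, and Born–Infeld theory is obtained in closed form. We also show that the Siegel-type action of Miao, Müller-Kirsten and Park is doubly self-dual only for $p=0$, and we give a two-field action that replaces it for all $p$.

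PACS number(s): 11.10.-z, 11.15.-q, 11.30.-j

## 1 Introduction

In $D=2(p+1)$ Lorentzian dimensions the field strength $H$ of a $p$-form has the same degree as its Hodge dual $*H$. Half of the field can therefore be removed by a first-order condition. For even $p$ one takes a single real form and sets $\star=*$. For odd $p$ one takes a doublet and sets $(\star H)^i=\epsilon^{ij}{*H^j}$. In both cases $\star^2=1$. With $H_\pm=\frac12(H\pm\star H)$, a chiral $p$-form obeys

$$
dH=0,\qquad H_-=-\tfrac12\nabla g(H_+). \tag{1}
$$

The free field has $g=0$. General functions $g$ give the self-interactions produced by the standard Lagrangian formalisms [9,10].

Such fields occur in type IIB supergravity, on the M5-brane and in duality-symmetric electrodynamics. An action for them either gives up manifest covariance [1] or contains further fields, such as Siegel's multiplier [2], the scalar of Pasti, Sorokin and Tonin (PST) [3], or Sen's decoupled sector [11].

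An action is called doubly self-dual if it keeps its form when the chiral field is dualized and also when the auxiliary field is dualized. Maznytsia, Preitschopf and Sorokin [4] found that the PST action has this property only in $D=2$. Miao, Müller-Kirsten and Park [5] then built Siegel's multiplier from an auxiliary $q$-form. They concluded that the resulting free action is doubly self-dual in every even dimension when $q=p$. As we shall see, this conclusion fails for $p\geq1$.

The closest later result is due to Mkrtchyan [6]; see also [7]. He found a polynomial action for the free field, with an auxiliary $p$-form and a scalar. He pointed out that it is self-dual with respect to both $p$-forms, and noted some discrete transformations acting on the scalar. Avetisyan, Evnin and Mkrtchyan [8,9] added interactions, starting from the ansatz (5) below. They ensured chirality by a sufficient linear condition. To our knowledge, double self-duality has been obtained only for the free action.

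Our aim is to determine which interacting actions are doubly self-dual, and what this property implies. Section 2 fixes the class of actions. Section 3 finds all its doubly self-dual members and their continuous duality symmetry. Section 4 derives chirality from double self-duality. Section 5 eliminates the scalar and compares the result with [5]. Section 6 concludes.

The metric is arbitrary, with signature $(-,+,\dots,+)$. Doublet indices are suppressed and summed. For $(p+1)$-forms we write

$$
(X,Z)=-\frac{1}{(p+1)!}X_{\mu_1\cdots\mu_{p+1}}Z^{\mu_1\cdots\mu_{p+1}},\qquad \omega(X,Z)=(X,\star Z). \tag{2}
$$

Multiplied by the volume form, $\omega(X,Z)$ is a constant multiple of $X\wedge Z$ for even $p$, and of $\epsilon^{ij}X^i\wedge Z^j$ for odd $p$. Thus $\omega$ is antisymmetric and nondegenerate, and it is a total derivative on closed forms. Also $(\star X,\star Z)=-(X,Z)$. Gradients are defined by $\delta g=(\delta H,\nabla g)$, and "ext" denotes a stationary value. All statements are classical and local.

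## 2 Actions with an auxiliary *p*-form in *D* = 2(*p*+1) dimensions

The fields are a $p$-form $A$, an auxiliary $p$-form $Y$ and a scalar $a$. We put $F=dA$, $T=dY$ and $H=F+aT$. The PST action is unchanged by an affine change of its scalar. The corresponding transformations here are

$$
a\to\lambda a+c,\qquad Y\to Y/\lambda,\qquad A\to A-cY/\lambda,\qquad \lambda>0, \tag{3}
$$

with constant $\lambda$ and $c$. They preserve $H$.

Let $L(F,T,a)$ be continuous and defined whenever $H$ lies in a connected open set $\mathcal U$. We require that under (3) it change only by a constant multiple of the total derivative $\omega(F,T)$. This fixes its form.

Taking $a=c=0$ and $\lambda\to\infty$ shows that $L(F,T,0)$ equals $\mathcal L(F)\equiv L(F,0,0)$ plus a constant multiple of $\omega(F,T)$, which we drop. Taking $\lambda=1$ and $c=-a$ then gives $L=\mathcal L(H)+b(a)\,\omega(F,T)$. A further shift gives $b(a+c)=b(a)+b(c)$, so that

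$$
L=\mathcal L(F+aT)+\beta\,a\,\omega(F,T) \tag{4}
$$

with constant $\beta$. The case $\beta=0$ is excluded in section 3.1. Otherwise we rescale $L$, reverse the orientation if necessary, and obtain

$$
L_{\mathcal L}(F,T,a)=\mathcal L(F+aT)+a\,\omega(F,T). \tag{5}
$$

Mkrtchyan's action has $\mathcal L=\mathcal L_0\equiv\frac12(H,H)$. We allow $\mathcal L$ to depend on the metric and on any other fields, which are spectators in what follows.

Define a map $\sigma$ of $(p+1)$-forms by

$$
\delta\mathcal L=\omega\big(\delta H,\sigma(H)\big). \tag{6}
$$

For $\mathcal L_0$ it is $\star$. The Hessian of $\mathcal L$ is $\mathcal L''(X,Z)=\omega(X,\sigma'Z)$, where $\sigma'$ is the derivative of $\sigma$. We assume that $\mathcal L$ is *regular*: it is smooth, and $\sigma$ is a diffeomorphism onto its image. Its Legendre transform is

$$
\mathcal L^*(\tilde H)=\operatorname*{ext}_H\big[\mathcal L(H)-\omega(H,\tilde H)\big],\qquad \tilde H=\sigma(H). \tag{7}
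$$

Since $\delta\mathcal L^*=\omega(\delta\tilde H,H)$, the map associated with $\mathcal L^*$ is $\sigma^{-1}$, and $\mathcal L^{**}=\mathcal L$. Hence $\mathcal L^*=\mathcal L$ implies that $\sigma$ is an involution of $\mathcal U$. Conversely, if $\sigma$ is an involution, then $\mathcal L^*=\mathcal L+k$ with $k$ independent of $H$. A second transformation gives $2k=0$.

The variation of (5) is

$$
\delta L=\omega(\delta F,G)+\omega(\delta T,P)+\delta a\;\omega(T,K), \tag{8}
$$

where

$$
K=\sigma(H)-H,\qquad G=F+K+2aT,\qquad P=aK+a^2T. \tag{9}
$$

The equations of motion are therefore

$$
dG=0,\qquad dP=0,\qquad \omega(T,K)=0. \tag{10}
$$

## 3 Duality properties of the interacting actions

We call (5) self-dual with respect to one of its $p$-forms if the dual Lagrangian equals the original one after a reparametrization of $a$. In the two-field form of section 5 no reparametrization is needed.

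### 3.1 Dualizing the chiral field

We treat $F$ as unconstrained and subtract $\omega(F,\tilde F)$, with $\tilde F=d\tilde A$. The sign of this term is part of our definition; it is immaterial when $\mathcal L$ is even. Varying $\tilde A$ restores $dF=0$, while varying $F$ gives $\tilde F=G$. In terms of $H$, the parent Lagrangian is

$$
L_{\mathcal L}-\omega(F,\tilde F)=\mathcal L(H)-\omega(H,\tilde F-aT)-a\,\omega(\tilde F,T). \tag{11}
$$

Eliminating $H$ by (7) gives

$$
L^{\rm dual}=\mathcal L^*(\tilde F-aT)-a\,\omega(\tilde F,T)=L_{\mathcal L^*}(\tilde F,T,-a). \tag{12}
$$

This is the original Lagrangian if $\mathcal L^*=\mathcal L$. Setting $T=0$ shows that the condition is also necessary.

For $\beta=0$ in (4), the same steps give $\mathcal L^*(\tilde F)-a\,\omega(\tilde F,T)$. This is affine in $T$, whereas $\mathcal L(F+aT)$ is not. So that case is never self-dual.

### 3.2 Dualizing the auxiliary field

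Now let $T$ be unconstrained and subtract $\omega(T,\tilde T)$, with $\tilde T=d\tilde Y$. Varying $T$ gives $\tilde T=P$. Where $a\neq0$ we substitute $T=(H-F)/a$ and find

$$
L_{\mathcal L}-\omega(T,\tilde T)=\mathcal L(H)-\omega\big(H,F+\tilde T/a\big)+\frac1a\,\omega(F,\tilde T). \tag{13}
$$

Eliminating $H$ gives

$$
L^{\rm dual}=\mathcal L^*\big(F+\tilde T/a\big)+\frac1a\,\omega(F,\tilde T)=L_{\mathcal L^*}(F,\tilde T,1/a). \tag{14}
$$

The condition $\mathcal L^*=\mathcal L$ is again sufficient, and setting $\tilde T=0$ shows that it is necessary. We have proved the following.

*The action (5) is self-dual in $A$ if and only if it is self-dual in $Y$. Both properties are equivalent to*

$$
\mathcal L^*=\mathcal L,\qquad\text{that is,}\qquad \sigma\circ\sigma={\rm id}. \tag{15}
$$

### 3.3 The continuous duality group

A symmetry lies behind this equivalence. We arrange $F,G,T,P$ into one form and a quadratic polynomial in a constant parameter $z$:

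$$
\begin{aligned}
\Sigma&=F+G=H+\sigma(H),\\
\Phi(z)&=P-z(G-F)+z^2T=(a-z)K+(a-z)^2T.
\end{aligned} \tag{16}
$$

The Bianchi identities and the first two equations in (10) say that $\Sigma$ and all $\Phi(z)$ are closed. The definitions of $G$ and $P$ are equivalent to

$$
\Phi(a)=0,\qquad \sigma\Big(\frac{\Sigma-K}{2}\Big)=\frac{\Sigma+K}{2},\qquad\text{where } K=-\partial_z\Phi(a). \tag{17}
$$

Let $m\in PGL(2,\mathbb R)$ act on $z$ by fractional linear maps, and let $\varepsilon$ be the sign of its derivative $m_z$. Away from the pole of $m(a)$, define

$$
\hat a=m(a),\qquad \hat\Sigma=\Sigma,\qquad \hat\Phi\big(m(z)\big)=|m_z(z)|\,\Phi(z). \tag{18}
$$

Then $\hat\Phi$ is again quadratic and depends linearly on $\Phi$ with constant coefficients. So closure is preserved, and $\hat\Phi(\hat a)=0$. Differentiating (18) once and twice at $z=a$ gives

$$
\hat K=\varepsilon K,\qquad \hat T=\varepsilon\Big(\frac{T}{m_z}-\frac{m_{zz}}{2m_z^2}\,K\Big). \tag{19}
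$$

Hence $\omega(\hat T,\hat K)=\omega(T,K)/m_z$, and the scalar equation is preserved too. The second relation in (17) is unchanged for $\varepsilon=1$. For $\varepsilon=-1$ it is replaced by the same relation with $\sigma^{-1}$.

*For every regular $\mathcal L$, the equations of motion are invariant under $PSL(2,\mathbb R)$. They are invariant under $PGL(2,\mathbb R)$ exactly when the action is doubly self-dual.*

The maps $\lambda z+c$ reproduce (3). The map $-z$ exchanges $F$ with $G$ and is the dualization (12). The map $1/z$ exchanges $T$ with $P$ and is the dualization (14). These maps generate the group, so every element is realized on the action by field redefinitions and dualizations.

The map $m(z)=(z-1)/(z+1)$ has $\varepsilon=1$ and satisfies $m(1/z)=-m(z)$. The two dualizations are therefore conjugate under a symmetry of every action (5).

### 3.4 General solution of the self-duality condition

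We solve (15) by adapting the auxiliary-field method that Ivanov and Zupnik [12] developed for four-dimensional electrodynamics. Suppose that $\mathcal L=\mathcal L_0+O(H^3)$. An ordinary Legendre transformation of $\mathcal L+\mathcal L_0$ shows that, near the origin, there is a unique $\Psi(V)=O(V^3)$ such that

$$
\mathcal L(H)=\operatorname*{ext}_V\Big[-\tfrac12(H,H)+2(H,V)-(V,V)+\Psi(V)\Big]. \tag{20}
$$

Every such $\Psi$ occurs, and $\mathcal L$ is Lorentz invariant exactly when $\Psi$ is.

Insert (20) in (7) and eliminate $H=2V-\star\tilde H$ first. With $V=\star\tilde V$, the result is

$$
\mathcal L^*(\tilde H)=\operatorname*{ext}_{\tilde V}\Big[-\tfrac12(\tilde H,\tilde H)+2(\tilde H,\tilde V)-(\tilde V,\tilde V)+\Psi(\star\tilde V)\Big]. \tag{21}
$$

The uniqueness of $\Psi$ now gives the classification.

*Near $H=0$, the doubly self-dual actions (5) with Maxwell limit $\mathcal L_0$ correspond one-to-one to the functions $\Psi=O(V^3)$ that obey*

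$$
\Psi(V_+,V_-)=\Psi(V_+,-V_-). \tag{22}
$$

We shall need the fixed points of $\sigma$. From (20), $\sigma(H)=\star(2V-H)$, so $\sigma(H)=H$ means $V=H_+$. The equation for $V$ is $2(H-V)+\nabla\Psi=0$. At $V_-=0$, condition (22) gives $\nabla\Psi=\nabla g$, where $g(V_+)=\Psi(V_+,0)$. Thus $\sigma(H)=H$ is precisely the algebraic relation in (1), with an arbitrary function $g$.

The actions of [8,9] are those for which $\Psi$ is independent of $V_-$. For them

$$
\mathcal L=\mathcal L_0+g(H_+),\qquad \sigma(H)=H_+-H_--\nabla g(H_+). \tag{23}
$$

Since $\nabla g$ is anti-self-dual, this $\sigma$ is an involution for every smooth $g$, with no weak-field assumption.

*Every equation of the form (1) is therefore associated with a doubly self-dual action on the whole domain of $g$.*

## 4 Chirality of the doubly self-dual actions

We now show that (15) removes the unwanted degrees of freedom. For a nonzero one-form $v$, let $W_v$ be the space of $(p+1)$-forms $X$ with $v\wedge X=0$. It has half the dimension of the space of all $(p+1)$-forms, and $\omega$ vanishes on it. For timelike $v$ it consists of the purely electric fields.

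We assume (15), and we let $v=da$ range over an open set on which one of the following holds.

**(a)** The Hessian $\mathcal L''$ is positive definite on $W_v$ along every segment parallel to $W_v$ with ends in $\mathcal U$.

**(b)** The function $\mathcal L$ has the form (23), and $v$ is not null.

Condition (a) is convexity in the electric field. For timelike $v$ and sufficiently weak fields, it holds for all the solutions in section 3.4.

### 4.1 Equations of motion

From (9) we have the identity

$$
dP-a\,dG=da\wedge K, \tag{24}
$$

so the equations of motion put $K$ in $W_v$.

In case (a), integrate the Hessian along the segment from $H$ to $\sigma(H)=H+K$. Because $\sigma$ is an involution,

$$
\int_0^1\mathcal L''_{H+sK}(K,K)\,ds=\omega\big(K,\sigma(H+K)-\sigma(H)\big)=-\omega(K,K)=0. \tag{25}
$$

Positivity gives $K=0$.

In case (b), $K=-2H_--\nabla g$ is anti-self-dual. Then $v\wedge K=0$ implies $\iota_vK=0$, and hence $v^2K=0$. This is the argument of [6,9].

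With $K=0$, the scalar equation holds automatically, and $dG=0$ reads $da\wedge T=0$. Since $dH=da\wedge T$, the system (10) is equivalent to

$$
\sigma(H)=H,\qquad dH=0,\qquad da\wedge T=0. \tag{26}
$$

The first relation removes exactly half of the components. This is evident in case (b). In case (a), consider the map

$$
H\mapsto\big(v\wedge H,\ v\wedge\sigma(H)\big).
$$

If its derivative annihilates $X$, then $X$ and $\sigma'X$ lie in $W_v$. Hence $\mathcal L''(X,X)=0$ and $X=0$. By counting dimensions, the map is a local system of coordinates. The fixed set of $\sigma$ is its diagonal $v\wedge K=0$.

In these coordinates, Hadamard's lemma and a partition of unity give

$$
K=\Omega\,(v\wedge K), \tag{27}
$$

where $\Omega$ is a linear map depending smoothly on $v$ and $H$. In case (b), equation (27) holds with $\Omega$ a left inverse of $v\wedge{}$ on anti-self-dual forms.

### 4.2 Gauge symmetries

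Take $\delta a=\varphi$, $\delta Y=\chi$ and $\delta A=-a\chi$. Equations (8) and (9) give

$$
\delta L=\omega(\varphi T-da\wedge\chi,\,K)-\omega\big(d(a\chi),F\big)-\omega\big(d(a^2\chi),T\big). \tag{28}
$$

The last two terms are total derivatives. The first can be made to vanish in two ways.

First, take $\varphi=0$ and $\chi=da\wedge U$, with $U$ an arbitrary $(p-1)$-form. This is the known gauge symmetry of the ansatz (5) [8,9], and it preserves $H$. For $p\ge1$, the Poincaré lemma on the level sets of $a$ shows that a closed $T$ with $da\wedge T=0$ is locally $d(da\wedge U)$. So $T$ can be gauged to zero. For $p=0$ one has $Y=f(a)$. This is removed, as in the PST theory, by the semi-local symmetry $\delta Y=-f(a)$, $\delta A=\int af'(a)\,da$.

Second, the linear functional $N\mapsto\omega(T,\Omega N)$ on $(p+2)$-forms is given by the wedge product with some $p$-form. By (27), there is therefore a $p$-form $\chi_0$, depending smoothly on $T$, $H$ and $da$, such that

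$$
\omega(T-da\wedge\chi_0,\,K)=0 \tag{29}
$$

identically. The choice $\chi=\varphi\chi_0$ is then a symmetry for arbitrary $\varphi(x)$, so $a$ is pure gauge.

This symmetry also preserves $H$ on shell. Indeed $\delta H=\varphi X$, where $X=T-da\wedge\chi_0$ lies in $W_v$ on shell. Differentiating (29) with respect to $H$ at $K=0$ gives $\omega(X,\delta K)=0$. Since $v\wedge\delta K$ is arbitrary and $\omega$ vanishes on $W_v$, it follows that $X=0$.

*Under (a) or (b), a doubly self-dual action (5) describes one chiral $p$-form, obeying $dH=0$ and $\sigma(H)=H$. The fields $a$ and $Y$ carry no local degrees of freedom.*

### 4.3 Born–Infeld theory in closed form

Let $D=4$. For a single two-form $X$, write

$$
\mathcal E(X)=1-\sqrt{-\det(\eta+X)}
$$

in an orthonormal frame, and define $\tau$ by $\delta\mathcal E=(\delta X,*\tau(X))$. The map $\tau$ is odd. The duality invariance of Born–Infeld theory [13], for a rotation through $\pi/2$, states that $\tau(\tau(X))=-X$. Consider

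$$
L=\mathcal E(F^1+aT^1)+\mathcal E(F^2+aT^2)+a\,\omega(F,T). \tag{30}
$$

Here $\sigma(H^1,H^2)=\big(-\tau(H^2),\tau(H^1)\big)$, which is an involution. So (30) is doubly self-dual.

At fixed magnetic field, $\mathcal E=1-\sqrt{1+\mathbf B^2-\mathbf E^2-(\mathbf E\cdot\mathbf B)^2}$ has a positive definite Hessian in $\mathbf E$ throughout the ellipsoid on which it is defined. Thus (a) holds for every timelike $da$, at all field strengths. Equation (26) gives $H^2=\tau(H^1)$ and $dH^1=d\tau(H^1)=0$, which are the Born–Infeld equations.

The Born–Infeld action of [8] is defined implicitly and has manifest $SO(2)$ symmetry. The action (30) is explicit, with a manifest $\mathbb Z_4$ subgroup. It is not of the form (23), because $\mathcal L$ is not constant on $H_+=0$. Hence the condition $\star K=-K$ used in [8], whose necessity was left open there, is not necessary for $a$ to be pure gauge.

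### 4.4 Uniqueness of the free action

For free fields and even $p$, the symmetry (3) need not be assumed. The general Lorentz-invariant quadratic Lagrangian is

$$
L=\tfrac12f\,(F,F)+x\,(F,T)+\tfrac12y\,(T,T)+b\,\omega(F,T), \tag{31}
$$

where $f>0$, $x$, $y$ and $b$ are smooth functions of $a$ on an interval. Dualizing $A$ at fixed $a$ sends $(f,x,b)$ to $(1/f,-b/f,-x/f)$. Self-duality, up to the sign of $T$, therefore requires $f=1$ and $b=\pm x$. With a suitable orientation,

$$
L=L_{\mathcal L_0}\big(F,T,x(a)\big)+\tfrac12\rho(a)\,(T,T),\qquad \rho=y-x^2. \tag{32}
$$

Suppose that the scalar equation follows from the other equations when $a=t$ in flat space. Where $\rho\ne0$, the kinetic matrix is invertible. The spatially homogeneous solutions of the $p$-form equations then take arbitrary values of $F$ and $T$ at a given time. Hence $\partial_aL$ vanishes identically there, which means $x'=\rho'=0$. By connectedness, either $L$ is independent of $a$ or $\rho\equiv0$.

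*Under these assumptions, the only action (31) that depends on $a$ is Mkrtchyan's, with $x(a)$ as its scalar.*

## 5 Two-field actions of Siegel type

### 5.1 Elimination of the scalar

The scalar equation $\omega(T,K)=0$ is algebraic, and its derivative with respect to $a$ is $\mathcal L''(T,T)$. Where this is nonzero, we can solve for $a$ and obtain a Lagrangian $\hat L(F,T)$. It has the field content of [5], and it is homogeneous of degree zero in $T$.

The stationary value of (11) with respect to $(F,a)$, or of (13) with respect to $(T,a)$, can be computed in either order. A reparametrization of $a$ does not affect stationary values. Hence, under (15), both duals of $\hat L$ are again $\hat L$. If the scalar equation has several roots, this statement refers to the corresponding branches.

Both orders of elimination are nondegenerate provided that $a\neq0$ and that $\mathcal L''(T,T)\ne0$ in the original and in the dual variables. On a solution we have $\sigma(H)=H$ and $\tilde T=a^2T$, so the dual condition follows from the original one. Under (a), the original condition holds on shell whenever $T\ne0$.

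*Near every solution with $a\neq0$ and $\mathcal L''(T,T)\ne0$, the interacting Lagrangian $\hat L$ is self-dual with respect to each of its two fields.*

For the free theory, put $\mathcal F=F-\star F$. Then

$$
\hat L=\tfrac12(F,F)-\frac{(T,\mathcal F)^2}{2\,(T,T)},\qquad a=-\frac{(T,\mathcal F)}{(T,T)}. \tag{33}
$$

For $p=0$ this is the PST action, as observed in [6]. For general $p$ it is an action of Siegel type whose multiplier is $T\otimes T/(T,T)$, with no indices contracted.

### 5.2 The action with a second-rank multiplier

In [5], $p$ pairs of indices of this multiplier are contracted. Up to conventions, the action of [5] with $q=p$ is

$$
L=\tfrac12(F,F)+\ell(T),\qquad \ell(T)=\frac{(T,MT)}{(T,T)}. \tag{34}
$$

Here $M$ is a nonzero constant times the sum of the actions of $\theta^\mu{}_\nu=\mathcal F^{\mu\rho_1\cdots\rho_p}\mathcal F_{\nu\rho_1\cdots\rho_p}$ on the indices of $T$. It is symmetric with respect to $(\,,)$.

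Subtract $\omega(T,\tilde T)=(T,V)$, where now $V=\star\tilde T$. Varying $T$ gives

$$
V=\frac{2\,(M-\ell)\,T}{(T,T)},\qquad (T,V)=0. \tag{35}
$$

The dual Lagrangian therefore has the value $\frac12(F,F)+\ell(T)$, and self-duality requires $\ell(\star V)=\ell(T)$. In passing from their eq. (26) to their eq. (30), the authors of [5] infer $V\propto\star T$ from $(T,V)=0$. This inference is valid only when the space of field strengths is two-dimensional, that is, for $p=0$.

To test the conclusion itself, let $p\geq1$. Take $F$ proportional to $dx^0\wedge\cdots\wedge dx^p$, in the first member of the doublet if $p$ is odd. Then $\theta$ is proportional to $-1$ on the first $p+1$ directions and to $+1$ on the remaining ones, with a common factor. A monomial with $j$ indices in the second group is an eigenvector of $M$, with eigenvalue

$$
m_j=\mu\,(2j-p-1),\qquad j=0,\dots,p+1,\qquad \mu\neq0. \tag{36}
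$$

The operator $\star$ replaces $j$ by $p+1-j$, so $\ell(\star V)=-\ell(V)$.

Let $T$ be a generic combination of one monomial with $j=0$ and one with $j=1$. By (35), $T$ and $V$ form an orthogonal basis of that plane. Taking the trace of $M$ on the plane gives $\ell(T)+\ell(V)=m_0+m_1=-2p\mu$. Hence

$$
\ell(\star V)-\ell(T)=2p\mu\neq0. \tag{37}
$$

The left side is a rational function of $F$ and $T$. It is therefore nonzero on a dense open set.

A different identification of the dual field does not help. For generic $T$, equation (35) gives $(V,(M-\ell)^{-1}V)=0$. With $V_j$ the component of $V$ in the $j$-th eigenspace, this reads

$$
\sum_{j=0}^{p+1}(V_j,V_j)\prod_{k\neq j}(m_k-\ell)=0. \tag{38}
$$

As a quadratic form in $V$ over $\mathbb C(\ell)$, the left side has rank at least three and is irreducible. Its coefficients have no common factor in $\mathbb C[\ell]$. By Gauss's lemma it is irreducible as a polynomial in $\ell$ over $\mathbb C(V)$, and its degree is $p+1\ge2$. So none of its roots is a rational function of $V$.

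For generic complex $V$ the roots are simple, and each arises from (35) with

$$
T=\frac{2(M-\ell)^{-1}V}{(V,(M-\ell)^{-2}V)}.
$$

An identity $\ell(T)=\ell(JV)$, with $J$ a constant invertible linear map, would thus produce a rational root. This is impossible.

*For every $p\geq1$, the action (34) is not self-dual with respect to its auxiliary field, even after a constant linear redefinition of the dual field.*

The same formulas give an independent check of (33). There $M=-\frac12\mathcal F\otimes\mathcal F$, and $(\mathcal F,\mathcal F)=0$ implies $M^2=0$. For $N=(M-\ell)T$ one finds $(N,MN)=\ell^3(T,T)$ and $(N,N)=-\ell^2(T,T)$. Hence $\ell(V)=-\ell(T)$. Since $(\star V,\mathcal F)=(V,\mathcal F)$, this gives $\ell(\star V)=\ell(T)$, as required.

## 6 Conclusion

We have classified the doubly self-dual actions among all regular Lagrangians $L(F,T,a)$ with the affine symmetry (3). They are the actions (5) with $\mathcal L^*=\mathcal L$, and those with a Maxwell limit are parametrized by the even functions (22). They exist for every $p$, on every background metric, and for every self-interaction of the form (1). The two dualizations belong to the duality group $PGL(2,\mathbb R)$. Together with convexity in the electric field, self-duality under either one implies chirality. Eliminating the scalar gives doubly self-dual actions with only a chiral and an auxiliary $p$-form. These have the property sought in [5], which the action proposed there has only in $D=2$.

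Two comments on the scope are in order.

(i) As in the PST and Mkrtchyan formulations, chirality requires a nondegeneracy condition on $da$. Configurations with constant $a$ belong to a different, non-chiral branch. In the two-field form the condition applies to the composite scalar, given for the free theory in (33).

(ii) The maps $z+1$, $-z$ and $1/z$ act on $(F,G,T,P)$ by integer matrices and generate $PGL(2,\mathbb Z)$. This is the natural candidate for a duality group in the presence of quantized fluxes. We have not studied that case or the quantum theory.

## References

[1] M. Henneaux and C. Teitelboim, Phys. Lett. B 206 (1988) 650.

[2] W. Siegel, Nucl. Phys. B 238 (1984) 307.

[3] P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. D 55 (1997) 6292, hep-th/9611100.

[4] A. Maznytsia, C. R. Preitschopf and D. Sorokin, *Duality of self-dual actions*, hep-th/9805110; *Dual actions for chiral bosons*, hep-th/9808049.

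[5] Y.-G. Miao, H. J. W. Müller-Kirsten and D. K. Park, *Constructing doubly self-dual chiral p-form actions in D=2(p+1) spacetime dimensions*, hep-th/0106197.

[6] K. Mkrtchyan, JHEP 12 (2019) 076, arXiv:1908.01789.

[7] S. Bansal, O. Evnin and K. Mkrtchyan, Eur. Phys. J. C 81 (2021) 257, arXiv:2101.02350.

[8] Z. Avetisyan, O. Evnin and K. Mkrtchyan, Phys. Rev. Lett. 127 (2021) 271601, arXiv:2108.01103.

[9] Z. Avetisyan, O. Evnin and K. Mkrtchyan, JHEP 08 (2022) 112, arXiv:2205.02522; O. Evnin and K. Mkrtchyan, *Three approaches to chiral form interactions*, arXiv:2207.01767.

[10] J. Hutomo, K. Lechner and D. P. Sorokin, JHEP 02 (2026) 147, arXiv:2509.14351.

[11] A. Sen, JHEP 07 (2016) 017, arXiv:1511.08220.

[12] E. A. Ivanov and B. M. Zupnik, *New representation for Lagrangians of self-dual nonlinear electrodynamics*, hep-th/0202203; *New approach to nonlinear electrodynamics: dualities as symmetries of interaction*, hep-th/0303192.

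[13] G. W. Gibbons and D. A. Rasheed, Nucl. Phys. B 454 (1995) 185, hep-th/9506035; M. K. Gaillard and B. Zumino, *Nonlinear electromagnetic self-duality and Legendre transformations*, hep-th/9712103.
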